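\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\tX}{\tilde{\mathbf X}}
\newcommand{\tY}{\tilde{\mathbf Y}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\oP}{o_{\P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

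\title{Central limit theorems for the averaged Adam optimizer\\ with slowly decaying step-sizes and heavy-tailed innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study averages of the Adam optimizer with fixed damping factors near an attracting zero of the Adam vector field. For step-sizes $n^{-\nu}$, a central limit theorem of Dereich and Jentzen covers $\nu\in(1/2,1)$ and requires non-degenerate innovations with more than two moments. We remove the non-degeneracy, replace the moments by a logarithmic moment, and prove a functional limit theorem. For innovations that are differentiable at the attractor we extend the theorem to all $\nu\in(0,1)$, with the same covariance and a deterministic centring whose leading term we compute. Examples show that neither the centring nor the differentiability can be omitted.
\end{abstract}

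\tableofcontents

\section{Introduction}

The Adam optimizer of Kingma \& Ba \cite{KB} is a standard method for the training of neural networks. Dereich \& Jentzen \cite{DJ24} showed that its long-time behaviour is governed by the \emph{Adam vector field} $f$. Near an attracting zero $\theta^*$ of $f$, the error of the $n$-th iterate $\theta_n$ is at most of order $\sqrt{\gamma_n}$, where $\gamma_n$ is the step-size. In \cite[Theorem~2.6]{DJ26} they proved a central limit theorem (CLT) for the Ruppert--Polyak averages $\bar\theta_n$ of Adam: on the event $\{\theta_n\to\theta^*\}$,
\begin{equation}\label{eq:DJ}
\sqrt n\,(\bar\theta_n-\theta^*)\Rightarrow\cN\bigl(0,H^{-1}\Gamma(H^{-1})^\dagger\bigr).
\end{equation}
Here $H$ is the Jacobian of $f$ at $\theta^*$ and $\Gamma$ is the long-run covariance of the Adam updates. Their theorem has three restrictions.
\begin{enumerate}[label=(\arabic*)]
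\item The innovation (the negative stochastic gradient) is bounded and Lipschitz continuous in $L^p$ for some $p>2$.
\item Each of its coordinates is bounded away from zero with a probability exceeding $1-\beta$, where $\beta$ is the second damping factor.
\item The step-sizes decay quickly. For $\gamma_n=\gamma n^{-\nu}$ one needs $\nu>1/(1+\lambda)\ge1/2$, where $1+\lambda\le 2$ is the order of the Taylor remainder of $f$.
\end{enumerate}

Our main result, Theorem~\ref{thm:main}, addresses all three. Its first part gives \eqref{eq:DJ} in functional form without (2), and with (1) replaced by Lipschitz continuity in $L^1$ and a finite second moment of the \emph{logarithm} of the innovation. This covers Cauchy noise and discontinuous gradients such as those of quantile regression.

The second part removes (3). If the innovation is differentiable at $\theta^*$ and its tails are compatible with the step-sizes, then for every $\nu\in(0,1)$ there are deterministic vectors $b_n$ with
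\begin{equation}\label{eq:centred}
\sqrt n\,(\bar\theta_n-\theta^*-b_n)\Rightarrow\cN\bigl(0,H^{-1}\Gamma(H^{-1})^\dagger\bigr).
\end{equation}
The third part identifies the leading term of $b_n$ as $\fb\,n^{-1}\sum_{k\le n}\gamma_k$ with an explicit vector $\fb$.

Proposition~\ref{prop:sharp} shows that the shape of these statements is forced. For every choice of damping factors, $\fb\neq0$ in a one-dimensional least-squares problem, so that \eqref{eq:DJ} fails for $\nu\le1/2$. Moreover, under the hypotheses that \cite{DJ26} places on the innovation and on $f$, it can happen for $\nu<1/2$ that no deterministic centring exists.

The article is structured as follows. Section~\ref{sec:main} contains the definitions, the results, a review of the literature and an outline of the proof. In Section~\ref{sec:mc} we estimate the martingale correction, in Section~\ref{sec:tech} we collect elementary tools, and in Section~\ref{sec:clt} we treat the leading martingale. In Section~\ref{sec:lin} we linearise Adam. Section~\ref{sec:resp} provides the coupling estimate needed for slowly decaying step-sizes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Proposition~\ref{prop:sharp} in Section~\ref{sec:ex}.

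\section{Main result: Central limit theorems for all step-size exponents}\label{sec:main}

We work with the objects introduced in \cite{DJ24,DJ26}. Throughout, $d\in\N$, and $\alpha,\beta\in[0,1)$ and $\epsilon\in(0,\infty)$ are \emph{damping factors} with $\alpha<\rho:=\sqrt\beta$. The \emph{step-sizes} $(\gamma_n)_{n\in\N}$ are positive and non-increasing, and $t_n=\sum_{k=1}^n\gamma_k$.

\begin{defi}[Innovation and Adam optimizer]
An \emph{innovation} consists of a random variable $U$ in a measurable space $\mathcal U$ and a measurable map $X\colon\R^d\times\mathcal U\to\R^d$. Let $(U_k)_{k\in\Z}$ be independent copies of $U$. An \emph{initialisation} is a time $n_0\in\N_0$ together with a state $(\theta_{n_0},m_{n_0},v_{n_0})\in\R^d\times\R^d\times[0,\infty)^d$ that is independent of $(U_k)$. For $n>n_0$ the \emph{Adam algorithm} is given, with coordinatewise operations, by
\begin{gather*}
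m_n=\alpha m_{n-1}+(1-\alpha)X(\theta_{n-1},U_n),\qquad v_n=\beta v_{n-1}+(1-\beta)X(\theta_{n-1},U_n)^2,\\
\theta_n=\theta_{n-1}+\gamma_nZ_n,\qquad Z_n=\frac{m_n}{\epsilon+\sqrt{v_n/(1-\beta^n)}}.
\end{gather*}
\end{defi}

We write $\cF_n$ for the $\sigma$-field generated by the initial state and $(U_k)_{k\le n}$. Sums $\sum_{k\le n}$ run over $n_0<k\le n$, and $\bar\theta_n=(n-n_0)^{-1}\sum_{k\le n}\theta_k$.

\begin{defi}[Effective action and Adam vector field]
Let $\ell$ be the space of \emph{histories} $\bx=(x_j)_{j\in\N_0}$ in $\R^d$ with $\|\bx\|=\sum_j\rho^j|x_j|<\infty$. The \emph{effective action} $g\colon\ell\to\R^d$ is defined coordinatewise by
\[
g(\bx)=\frac{(1-\alpha)\sum_j\alpha^jx_j}{\epsilon+\bigl((1-\beta)\sum_j\beta^jx_j^2\bigr)^{1/2}} .
\]
With $X^\theta_k=X(\theta,U_k)$ and $\bX^\theta(k)=(X^\theta_{k-j})_{j\in\N_0}$, the \emph{Adam vector field} is $f(\theta)=\E[g(\bX^\theta(0))]$.
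\end{defi}

The index $j$ is the age of an entry. Up to this relabelling and an equivalent norm, $\ell$ is the sequence space of \cite{DJ24}. We write $(y_l,\dots,y_1,\bx)$ for the history $\bx$ followed by $l$ new entries, of which $y_l$ is the most recent. The derivative of $g$ with respect to $x_j$ is a diagonal matrix, denoted by $\partial_jg$.

\begin{defi}[Martingale correction]
For $l\in\N$ and $\bx\in\ell$ let
\[
T_l(\theta,\bx)=\E[g(X_l^\theta,\dots,X_1^\theta,\bx)]-f(\theta),\qquad \Psi_\theta(\bx)=\sum_{l\ge1}T_l(\theta,\bx),\qquad G_\theta=g+\Psi_\theta .
\]
For a zero $\theta^*$ of $f$ put $\tilde X_k=X_k^{\theta^*}$, $\tX(k)=\bX^{\theta^*}(k)$ and
\[
D_k=G_{\theta^*}(\tX(k))-\Psi_{\theta^*}(\tX(k-1)),\qquad\tilde M_n=\sum_{k\le n}D_k,\qquad\Gamma=\E[D_1D_1^\dagger].
\]
\end{defi}

This is the matrix $\Gamma$ of \cite{DJ26}. We show in Sections~\ref{sec:mc} and~\ref{sec:clt} that all these objects are well defined under the following hypotheses.

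\begin{theorem}[Functional CLT for the averaged Adam optimizer]\label{thm:main}
Let $(\theta_n)$ be an Adam algorithm and $\theta^*\in\R^d$. Suppose that $\Omega_0=\{\theta_n\to\theta^*\}$ has positive probability and that the following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item \emph{Innovation.} $\E[\log^2(1+|X(\theta^*,U)|)]<\infty$, and there are $\mathcal K<\infty$ and a neighbourhood $V$ of $\theta^*$ with $\E|X(\theta,U)-X(\theta',U)|\le\mathcal K|\theta-\theta'|$ for $\theta,\theta'\in V$.
\item \emph{Attractor.} $f(\theta^*)=0$, $f$ is differentiable at $\theta^*$, and all eigenvalues of the Jacobian $H$ have negative real part.
\item \emph{Step-sizes.} $\gamma_n\to0$ and $(\gamma_n-\gamma_{n+1})/\gamma_n^2\to0$.
\end{enumerate}
Call a deterministic sequence $(\mu_k)$ in $\R^d$ a \emph{centring} if, under $\P(\,\cdot\,|\Omega_0)$,
\[
\Bigl(n^{-1/2}\sum_{k\le un}(\theta_k-\theta^*-\mu_k)\Bigr)_{u\in[0,1]}
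\]
converges weakly to a Brownian motion with covariance matrix $H^{-1}\Gamma(H^{-1})^\dagger$.
\begin{enumerate}[label=(\Roman*)]
\item \emph{Fast decay.} Suppose that for some $\lambda\in(0,1]$ one has $f(\theta)=H(\theta-\theta^*)+O(|\theta-\theta^*|^{1+\lambda})$ and $\sum_{k\le n}\gamma_k^{(1+\lambda)/2}=o(\sqrt n)$. Then $\mu\equiv0$ is a centring. In particular, \eqref{eq:DJ} holds.

\item \emph{Arbitrary decay.} Suppose, in addition to (a)--(c), the following.
\begin{enumerate}[label=(\alph*),start=4]
\item \emph{Differentiability.} There is a measurable $A\colon\mathcal U\to\R^{d\times d}$ with $\E|A(U)|^2<\infty$ such that, as $\theta,\theta'\to\theta^*$,
\[
\E\bigl[|X(\theta,U)-X(\theta',U)-A(U)(\theta-\theta')|^2\bigr]^{1/2}=o(|\theta-\theta'|).
\]
\item \emph{Tails.} $\gamma_n\log(n+|X(\theta^*,U_n)|)\to0$ almost surely.
\end{enumerate}
Then a centring exists, and it can be chosen independently of the initialisation. In particular, \eqref{eq:centred} holds with $b_n=n^{-1}\sum_{k\le n}\mu_k$.

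\item \emph{Bias.} Suppose (d), (e) and that, for a linear map $\cQ\colon\R^{d\times d}\to\R^d$,
\[
f(\theta^*+y)=Hy+\cQ(yy^\dagger)+o(|y|^2).
\]
Let $\Sigma$ be the solution of $H\Sigma+\Sigma H^\dagger+\Gamma=0$ and put
\[
\fc=\sum_{l=1}^\infty\E\Bigl[\sum_{i=1}^l\partial_{l-i}g(\tX(l))\,A(U_i)\,g(\tX(0))\Bigr],\qquad\fb=-H^{-1}\bigl(\cQ(\Sigma)+\fc\bigr).
\]
Then, under $\P(\,\cdot\,|\Omega_0)$,
\begin{equation}\label{eq:bias}
\sum_{k\le n}(\theta_k-\theta^*)=-H^{-1}\tilde M_n+\fb\,t_n+\oP(\sqrt n+t_n).
\end{equation}
If $\fb\ne0$, then \eqref{eq:DJ} holds if and only if $t_n=o(\sqrt n)$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite[Theorem~2.6]{DJ26} imply those of part (I). For $\gamma_n=\gamma n^{-\nu}$ with $\nu\in(0,1)$, condition (c) holds, and by the Borel--Cantelli lemmas (e) is equivalent to $\E[\log^{1/\nu}(1+|X(\theta^*,U)|)]<\infty$. In the situation of (III) we obtain, under $\P(\,\cdot\,|\Omega_0)$,
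\[
\begin{array}{ll}
\sqrt n\,(\bar\theta_n-\theta^*)\Rightarrow\cN(0,H^{-1}\Gamma(H^{-1})^\dagger)&\text{if }\nu>1/2,\\[2pt]
\sqrt n\,(\bar\theta_n-\theta^*)\Rightarrow\cN(2\gamma\fb,H^{-1}\Gamma(H^{-1})^\dagger)&\text{if }\nu=1/2,\\[2pt]
n^\nu(\bar\theta_n-\theta^*)\to\gamma\fb/(1-\nu)\text{ in probability}&\text{if }\nu<1/2,
\end{array}
\]
while \eqref{eq:centred} holds in all three cases.

\begin{prop}[Sharpness]\label{prop:sharp}
Let the damping factors be arbitrary, let $\gamma_n=\gamma n^{-\nu}$ with $\nu\in(0,1)$, let $U$ be uniform on $\{-1,1\}$, and put $\kappa=(1-\alpha)(1-\beta)/(1-\alpha\beta)\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item Let $d=1$, $a\in(0,1)$ and $X(\theta,U)=U-(1+aU)\theta$. Start Adam in $(0,0,0)$ at a sufficiently late time. Then all hypotheses of Theorem~\ref{thm:main}(III) hold with $\theta^*=0$, and
\[
\fb=-\frac a{(1+\epsilon)(1+\epsilon-\kappa)}\Bigl(\frac12+\frac{\epsilon\kappa}{2(1+\epsilon-\kappa)}-\frac\alpha{1+\alpha}\,\frac{1-\beta}{1-\alpha\beta}\Bigr)<0 .
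\]
\item Let $\nu<1/2$. There is an innovation in $d=2$ which, near $\theta^*=0$, is bounded, Lipschitz continuous uniformly in $U$, and has coordinates of modulus at least $1/2$, such that (b) holds with $f(\theta)=H\theta+O(|\theta|^2)$ and the following is true. For a suitable random initialisation, $\P(\Omega_0)>0$ and there is no deterministic sequence $(b_n)$ for which $\sqrt n(\bar\theta_n-b_n)$ is tight under $\P(\,\cdot\,|\Omega_0)$.
\end{enumerate}
\end{prop}

In (i) the innovation is the negative gradient of the convex quadratic loss $(1+aU)\theta^2/2-U\theta$, and $\theta^*$ minimises its expectation. The example in (ii) satisfies every hypothesis of \cite[Theorem~2.6]{DJ26}, with $\lambda=1$, except the summability condition on the step-sizes.

\subsection{Context discussion and literature review}

Averaging goes back to Ruppert \cite{Rup} and Polyak \& Juditsky \cite{PJ}. The closest result to ours is \cite{DJ26}, from which we take the setting, the martingale correction and the covariance. CLTs for variants of Adam whose damping factors tend to one are given in \cite{BB,AH}. For nonlinear stochastic approximation with Markovian noise, see Fort \cite{Fort} for a CLT and Li, Liang \& Zhang \cite{LLZ} for a functional CLT with square summable step-sizes and more than two moments. Under infinite variance, averaged stochastic gradient descent has stable rather than Gaussian limits \cite{WGZSE}. Part (I) shows that averaged Adam behaves differently.

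For $\nu\le1/2$, the CLT for linear recursions with martingale noise is in \cite{PJ}. Lauand \& Meyn \cite{LM} treat Markovian noise and $\nu\in(0,1)$. They bound the mean square error for nonlinear recursions, and for linear recursions they identify a bias of order $\gamma_n$ and show that the covariance remains optimal. Parts (II) and (III) are distributional counterparts of the latter results for a nonlinear algorithm. For constant step-sizes, expansions of the bias and CLTs around the stationary mean appear in \cite{DDB,YBVE,AG}, and the form of $\fb$ is familiar from that literature. Examples with a nonlinear bias for decreasing step-sizes are given in \cite{ZX}. We know of no earlier limit theorem for averaged Adam with fixed damping factors and $\nu\le1/2$, or with infinite variance.

We leave three questions open. For $\nu<1/2$ we determine the centring explicitly only to leading order. The matrix $\Gamma$ in Proposition~\ref{prop:sharp}(ii) is singular, and we do not know whether (d) can be dropped when $\Gamma$ is invertible. Finally, one logarithmic moment is necessary for the series in the definition of $f$ to converge, but we do not claim that the exponent $2$ in (a) is optimal.

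\subsection{Sketch of the proof of the main result}

Let $\theta^*=0$. As in \cite{DJ26}, we use the decomposition into a martingale and a coboundary due to Gordin \cite{Gor} and, for stochastic approximation, to M\'etivier \& Priouret (see \cite{BMP}). It leads to
\begin{equation}\label{eq:sketch}
\sum_{k\le n}\theta_k=-H^{-1}\Bigl(\tilde M_n+\sum_{k\le n}(R_k+S_k)\Bigr)+\oP(\sqrt n),
\end{equation}
where $R_k$ is the Taylor remainder of $f$ and $S_k$ is the change of $\Psi_\theta$ caused by the $k$-th step. Two facts allow us to prove \eqref{eq:sketch} under (a)--(c) alone. First, $g$ has a globally Lipschitz derivative despite the square root in its denominator. Second, $g$ is bounded, so an innovation of size $r$ is forgotten after about $\log r$ steps. Bounding $\sum(R_k+S_k)$ gives (I), and a law of large numbers for this sum gives (III).

For (II) the sum may be much larger than $\sqrt n$, and we do not expand it. Instead we solve a second Poisson equation, now for the joint chain of parameter and history. Its solution $q_n$ is the total expected effect of the state at time $n$ on all later iterates. It writes $\sum\theta_k$ as a deterministic sequence plus a martingale plus a boundary term. A coupling argument shows that
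\[
q_n(\theta,\bx)\approx-H^{-1}\bigl(\theta/\gamma_n+\Psi_0(\bx)\bigr)+\mathrm{const},
\]
with an error that is small \emph{in Lipschitz norm}. This identifies the martingale as $-H^{-1}\tilde M_n+\oP(\sqrt n)$, however slowly the error tends to zero.

\section{The martingale correction}\label{sec:mc}

From now on $\theta^*=0$, $V$ is a closed ball around $0$, and (a)--(c) hold. The letter $C$ denotes finite constants that depend neither on time indices nor on the initialisation. We write $\|\cdot\|_2$ for the norm of $L^2(\P)$. Finite strings are regarded as histories by adding zeros. Put
\[
\varphi(t)=\sum_{j\ge0}\min(1,\rho^jt)\quad(t\ge0),\qquad\Lambda(\bx)=1+\varphi(\|\bx\|).
\]
The function $\varphi$ is increasing, subadditive and comparable to $\log(1+t)$. Moreover,
\[
\min(1,t)\le\varphi(t),\qquad\varphi(t)+\varphi(t)^2\le Ct,\qquad\sum_{j\ge0}\varphi(\rho^jt)\le C(1+\log^2(1+t)).
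\]
Hence (a) yields, for $\theta,\theta'\in V$,
\begin{equation}\label{eq:hist}
\E\varphi(\|\tX(0)\|)\le\sum_{j\ge0}\E\varphi(\rho^j|\tilde X_0|)<\infty,\qquad\E\|\bX^\theta(0)-\bX^{\theta'}(0)\|\le C|\theta-\theta'| .
\end{equation}
In particular, $\bX^\theta(0)\in\ell$ almost surely.

\begin{lemma}\label{le:g}
The map $g$ is bounded and differentiable, and for all $\bx,\by,\bz\in\ell$ and $j\in\N_0$
\begin{gather}
|\partial_jg(\bx)|\le C\rho^j,\qquad|\partial_jg(\bx)-\partial_jg(\by)|\le C\rho^j\min(1,\|\bx-\by\|),\label{eq:g1}\\
|g(\bx)-g(\by)|\le C\min(1,\|\bx-\by\|),\label{eq:g2}\\
|g(\bx+\by+\bz)-g(\bx+\by)-g(\bx+\bz)+g(\bx)|\le C\min(1,\|\by\|)\min(1,\|\bz\|).\label{eq:g3}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to treat $d=1$. The sequences $z=(\rho^jx_j)_j$ and $a=((1-\alpha)(\alpha/\rho)^j)_j$ belong to the Hilbert space $\ell^2$, and $|z|\le\|\bx\|$. With $s=\sqrt{1-\beta}$ we have
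\[
g(\bx)=F(z):=\frac{\langle a,z\rangle}{\epsilon+s|z|},\qquad\nabla F(z)=\frac a{\epsilon+s|z|}-\frac{s\,h(z)}{(\epsilon+s|z|)^2},
\]
where $h(z)=\langle a,z\rangle z/|z|$ and $h(0)=0$. Now $|h(z)|\le|a||z|$, and $|Dh|\le2|a|$ away from the origin. Therefore $|F|\le|a|/s$, $|\nabla F|\le2|a|/\epsilon$, and $\nabla F$ is Lipschitz continuous with constant $5s|a|/\epsilon^2$. Since $\partial_jg=\rho^j(\nabla F)_j$, this gives \eqref{eq:g1} and \eqref{eq:g2}. The left-hand side of \eqref{eq:g3} is bounded by each of $C$, $C\|\by\|$, $C\|\bz\|$ and $C\|\by\|\|\bz\|$, and hence by their minimum.
\end{proof}

Inequality \eqref{eq:g3} replaces \cite[Lemma~3.4]{DJ26}. The bound there contains a negative power of the second moment term, which is the origin of the non-degeneracy assumption.

Put $\tau_l(\bx)=\rho^l+\min(1,\rho^l\|\bx\|)+\E\min(1,\rho^l\|\tX(0)\|)$. By \eqref{eq:hist}, $\sum_l\tau_l(\bx)\le C\Lambda(\bx)$.

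\begin{lemma}\label{le:Psi}
The field $f$ is Lipschitz continuous on $V$. For $\theta,\theta'\in V$ and $\bx,\bx'\in\ell$,
\begin{equation}\label{eq:T}
|T_l(\theta,\bx)|\le C\tau_l(\bx),\qquad|T_l(\theta,\bx)-T_l(\theta',\bx)|\le C\tau_l(\bx)|\theta-\theta'| .
\end{equation}
The series $\Psi_\theta$ converges absolutely, and
\begin{gather}
|\Psi_\theta(\bx)|\le C\Lambda(\bx),\qquad|\Psi_\theta(\bx)-\Psi_{\theta'}(\bx)|\le C\Lambda(\bx)|\theta-\theta'|,\label{eq:Psi1}\\
|G_\theta(\bx)-G_\theta(\bx')|\le C\varphi(\|\bx-\bx'\|),\label{eq:Psi2}\\
\E[G_\theta(X_1^\theta,\bx)]=f(\theta)+\Psi_\theta(\bx).\label{eq:Poisson}
\end{gather}
\end{lemma}

\begin{proof}
The claim on $f$ follows from \eqref{eq:hist} and \eqref{eq:g2}. Let $\bY^\theta=(X_l^\theta,\dots,X_1^\theta)$. Then
\[
T_l(\theta,\bx)=\E[g(\bY^\theta,\bx)-g(\bY^\theta,\bX^\theta(0))],
\]
and $\E\min(1,\rho^l\|\bx-\bX^\theta(0)\|)\le C\tau_l(\bx)$ by \eqref{eq:hist}. This proves the first bound in \eqref{eq:T}. Next,
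\begin{align*}
T_l(\theta,\bx)-T_l(\theta',\bx)={}&\E\bigl[g(\bY^\theta,\bx)-g(\bY^\theta,\bX^\theta(0))-g(\bY^{\theta'},\bx)+g(\bY^{\theta'},\bX^\theta(0))\bigr]\\
&+\E\bigl[g(\bY^{\theta'},\bX^{\theta'}(0))-g(\bY^{\theta'},\bX^\theta(0))\bigr].
\end{align*}
By \eqref{eq:g3} and independence, the first term is at most
\[
C\,\E\|\bY^\theta-\bY^{\theta'}\|\;\E\min(1,\rho^l\|\bx-\bX^\theta(0)\|)\le C|\theta-\theta'|\tau_l(\bx).
\]
The second is at most $C\rho^l|\theta-\theta'|$. This proves \eqref{eq:T}, and summation gives \eqref{eq:Psi1}. Summing $|T_l(\theta,\bx)-T_l(\theta,\bx')|\le C\min(1,\rho^l\|\bx-\bx'\|)$ gives \eqref{eq:Psi2}. Finally, \eqref{eq:Poisson} follows from $\E[T_l(\theta,(X_1^\theta,\bx))]=T_{l+1}(\theta,\bx)$ and dominated convergence.
\end{proof}

Whenever (d) is assumed, we shrink $V$ so that $\|X_1^\theta-X_1^{\theta'}\|_2\le C|\theta-\theta'|$ on $V$.

\begin{lemma}\label{le:der}
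Assume (d). Then $H=\sum_{j\ge0}\E[\partial_jg(\tX(0))A(U_{-j})]$. For each $l$, as $\theta,\theta'\to0$ and uniformly in $\bx$,
\[
T_l(\theta,\bx)-T_l(\theta',\bx)=T_l'(\bx)(\theta-\theta')+o(|\theta-\theta'|),
\]
where $T_l'(\bx)=\sum_{i=1}^l\E[\partial_{l-i}g(\tilde X_l,\dots,\tilde X_1,\bx)A(U_i)]-H$. The map $T_l'$ is bounded and Lipschitz continuous, and $|T_l'|\le C\tau_l$.
\end{lemma}

\begin{proof}
By \eqref{eq:g1}, the difference $g(\bY^\theta,\bx)-g(\bY^{\theta'},\bx)$ equals $\sum_{i=1}^l\partial_{l-i}g(\bY^0,\bx)(X_i^\theta-X_i^{\theta'})$ up to an error of at most
\[
C\bigl(\|\bY^\theta-\bY^0\|+\|\bY^{\theta'}-\bY^0\|\bigr)\|\bY^\theta-\bY^{\theta'}\| .
\]
By the Cauchy--Schwarz inequality this error has expectation $o(|\theta-\theta'|)$. By (d) we may replace $X_i^\theta-X_i^{\theta'}$ by $A(U_i)(\theta-\theta')$. The same argument for infinite histories gives $f(\theta)-f(\theta')=H(\theta-\theta')+o(|\theta-\theta'|)$ and the formula for $H$. The remaining claims follow from \eqref{eq:g1} and \eqref{eq:T}.
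\end{proof}

\section{Technical estimates}\label{sec:tech}

Put $\gamma_0=\gamma_1$ and $\delta_k=\gamma_k^{-1}-\gamma_{k-1}^{-1}\ge0$.

\begin{lemma}\label{le:steps}
One has $\delta_k\to0$, $n\gamma_n\to\infty$, $t_n\to\infty$ and $\gamma_{k-1}/\gamma_k=1+o(\gamma_k)$. Moreover, $\gamma_i/\gamma_k\to1$ uniformly as $i\to\infty$ with $0\le t_k-t_i$ bounded. For fixed $c>0$ and $s\ge0$, and all $T\ge0$,
\begin{gather}
\sum_{i\le k}\gamma_i^se^{-c(t_k-t_i)}\le C\gamma_k^{s-1},\qquad\sum_{k\le n}\delta_k\sqrt{\gamma_{k-1}}\le C\gamma_n^{-1/2}=o(\sqrt n),\label{eq:s1}\\
\sum_{i:\,t_k-t_i\ge T}\gamma_ie^{-c(t_k-t_i)}\le Ce^{-cT},\qquad\sum_{k:\,t_k-t_i\ge T}\gamma_ie^{-c(t_k-t_i)}\le Ce^{-cT/2}.\label{eq:s2}
\end{gather}
If $(\xi_k)$ is stationary, ergodic and integrable, then $t_n^{-1}\sum_{k\le n}\gamma_k\xi_k\to\E\xi_1$ almost surely.
\end{lemma}

\begin{proof}
Condition (c) gives $\gamma_k/\gamma_{k-1}\to1$ and then $\delta_k\to0$. Hence $\gamma_n^{-1}=o(n)$ and $t_n\ge n\gamma_n\to\infty$. Since $\gamma_{k-1}/\gamma_k=1+\delta_k\gamma_{k-1}$, we have $\log(\gamma_i/\gamma_k)\le\sum_{l=i+1}^k\delta_l\gamma_{l-1}$. This proves the claims on ratios, and it shows that $\gamma_i/\gamma_k\le C_\eta e^{\eta(t_k-t_i)}$ for every $\eta>0$. Now \eqref{eq:s1} and \eqref{eq:s2} follow by comparing the sums with integrals of $e^{-ct/2}$, $e^{-ct}$ and $t^{-1/2}$. The last claim follows from the ergodic theorem by summation by parts, because $(\gamma_k)$ is monotone.
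\end{proof}

By (b) and Lyapunov's theorem there are a norm $|\cdot|_H$ on $\R^d$ and $c_0>0$ such that, for all small $\gamma\ge0$,
\begin{equation}\label{eq:norm}
|(I+\gamma H)y|_H\le(1-2c_0\gamma)|y|_H .
\end{equation}
In particular, $|\prod_{l=i+1}^k(I+\gamma_lH)|\le Ce^{-2c_0(t_k-t_i)}$.

Call a positive, non-increasing null sequence $(r_k)$ \emph{regular} if $r_{k-1}/r_k\to1$, if $r_k\ge\sqrt{\gamma_k}$ for large $k$, and if $V$ contains all balls of radius $2r_k$ around $0$.

\begin{lemma}\label{le:dom}
If random variables $\xi_k$ tend to zero almost surely on an event $E$, then there is a deterministic regular sequence $(r_k)$ such that, almost surely on $E$, $|\xi_k|\le r_k$ for all large $k$.
\end{lemma}

\begin{proof}
Choose $k_1<k_2<\cdots$ with $\P(E\cap\{\sup_{k\ge k_j}|\xi_k|>1/j\})\le2^{-j}$. Put $r_k'=\max(1/j,\sqrt{\gamma_k})$ for $k_j\le k<k_{j+1}$, and $r'_k=r'_{k_1}$ for $k<k_1$. By the Borel--Cantelli lemma, $(r_k')$ eventually dominates $(|\xi_k|)$ on $E$. The null sequence $r_k''=k^{-1}\max_{i\le k}ir_i'\ge r_k'$ satisfies $(1-1/k)r''_{k-1}\le r''_k\le r''_{k-1}$. Take for $r_k$ the minimum of $r_k''$ and a small constant.
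\end{proof}

Fix a smooth map $p\colon\R^d\to\R^d$ with $|p|\le2$, $p(y)=y$ for $|y|\le1$ and $p(y)=0$ for $|y|\ge2$. For a regular sequence $(r_k)$ put $\pi_k(y)=r_kp(y/r_k)\in V$. The maps $\pi_k$ are uniformly Lipschitz continuous.

\section{A martingale CLT}\label{sec:clt}

\begin{prop}\label{prop:fclt}
The $D_k$ are stationary, ergodic, square integrable martingale differences. For every $E\in\cF_\infty$ with $\P(E)>0$, the process $(n^{-1/2}\tilde M_{\lfloor un\rfloor})_{u\in[0,1]}$ converges under $\P(\,\cdot\,|E)$ to a Brownian motion with covariance matrix $\Gamma$.
\end{prop}

\begin{proof}
By \eqref{eq:Poisson} and $f(0)=0$, we have $D_k=G_0(\tX(k))-\E[G_0(\tX(k))|\cF_{k-1}]$. Replacing $U_k$ by an independent copy and using \eqref{eq:Psi2} gives $|D_k|\le C(1+\varphi(|\tilde X_k|))\in L^2$. The sequence is a factor of an i.i.d.\ sequence, hence stationary and ergodic.

If $E\in\cF_m$, then $(D_k)_{k>m}$ are martingale differences under $\P(\,\cdot\,|E)$ as well. By the ergodic theorem, the averages of their conditional covariances tend to $\Gamma$, and Lindeberg's condition holds. These are the two hypotheses of the functional CLT for martingales \cite[Section~18]{Bil}, which gives the claim. A general $E$ is approximated in probability by events in $\bigcup_m\cF_m$.
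\end{proof}

We now compare $\tilde M$ with martingales along the algorithm. Let $(r_k)$ be regular and $\vartheta_k=\pi_k(\theta_k)$. Let $K_k\in(0,\infty]$ be non-decreasing with limit $\infty$, and let $P_k$ be the nearest-point projection onto $\{|x|\le K_k\}$. Put
\begin{equation}\label{eq:X}
X_k=\1_{\{k>n_0\}}P_kX(\vartheta_{k-1},U_k),\qquad\bX(k)=(X_{k-j})_{j\in\N_0},\qquad\Lambda_k=\Lambda(\bX(k)).
\end{equation}
Let either $\Theta_k=\vartheta_{k-1}$ for all $k$, or $\Theta_k=0$ for all $k$, and put
\[
\Delta M_k=G_{\Theta_k}(\bX(k))-\E[G_{\Theta_k}(\bX(k))|\cF_{k-1}],\qquad M_n=\sum_{k\le n}\Delta M_k .
\]

\begin{lemma}\label{le:approx}
With $\xi_k=1+\varphi(|X_k|)$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\E[\xi_k^2|\cF_{k-1}]\le C$, $|\Delta M_k|\le C\xi_k$, and $(\xi_k^2)$ is uniformly integrable.
\item $\E\varphi(\|\bX(k)-\tX(k)\|)\to0$, $\sup_k\E\Lambda_k<\infty$ and $\max_{k\le n}\Lambda_k=\oP(\sqrt n)$.
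\item $\E|\Delta M_k-D_k|^2\to0$ and $\max_{k\le n}|M_k-\tilde M_k|=\oP(\sqrt n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\varphi(|X_k|)\le\varphi(|\tilde X_k|)+\varphi(|X(\vartheta_{k-1},U_k)-\tilde X_k|)$, and the conditional second moment of the last term is at most $Cr_{k-1}$. The bound on $\Delta M_k$ follows as for $D_k$.

(ii) For $k>n_0$,
\begin{equation}\label{eq:clip}
|X_k-\tilde X_k|\le|X(\vartheta_{k-1},U_k)-\tilde X_k|+|\tilde X_k|\1_{\{|\tilde X_k|>K_k\}} .
\end{equation}
Hence each term of $\sum_j\E\varphi(\rho^j|X_{k-j}-\tilde X_{k-j}|)$ tends to zero as $k\to\infty$, and it is dominated by $C\rho^j+\E\varphi(\rho^j|\tilde X_0|)$. With \eqref{eq:hist} this gives the first two claims. The third follows from $\Lambda_k\le C\max_{i\le k}\xi_i$ and the uniform integrability of $(\xi_i^2)$.

(iii) By \eqref{eq:Psi1}, \eqref{eq:Psi2} and (ii),
\[
\E|\Delta M_k-D_k|\le2\,\E|G_{\Theta_k}(\bX(k))-G_0(\tX(k))|\to0 .
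\]
By (i) the convergence holds in $L^2$. Now apply Doob's inequality.
\end{proof}

Define $\zeta_{n_0}=0$ and $\zeta_k=(I+\gamma_kH)\zeta_{k-1}+\gamma_k\Delta M_k$.

\begin{lemma}\label{le:zeta}
One has
\[
\E|\zeta_k|^2\le C\gamma_k,\qquad\max_{k\le n}|\zeta_k|/\gamma_k=\oP(\sqrt n),\qquad\sum_{k\le n}\zeta_k\zeta_k^\dagger=\Sigma\,t_n+\oP(t_n).
\]
If the $\Delta M_k$ are uniformly bounded, then $\P(|\zeta_k|>u)\le C\exp(-u^2/(C\gamma_k))$ for $u>0$. Here $C$ depends only on the bound, on $H$ and on the step-sizes.
\end{lemma}

\begin{proof}
We have $\zeta_k=\sum_{i\le k}\gamma_i\prod_{l=i+1}^k(I+\gamma_lH)\,\Delta M_i$. By \eqref{eq:s1}, the squared norms of the coefficients sum to at most $C\gamma_k$. This gives the first claim and, by the Azuma--Hoeffding inequality, the last.

Put $L_l=(\gamma_{l-1}/\gamma_l)(I+\gamma_lH)$ and $L[i,k]=\prod_{l=i+1}^kL_l$. Then $|L[i,k]|\le Ce^{-c_0(t_k-t_i)}$ and $|I-L_i|\le C\gamma_i$. Summation by parts gives
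\[
\zeta_k/\gamma_k=\sum_{i\le k}L[i,k]\Delta M_i=L[n_0,k]M_k+\sum_{i\le k}L[i,k](I-L_i)(M_k-M_{i-1}).
\]
We split according to whether $t_k-t_i\le T$. By \eqref{eq:s2},
\[
\max_{k\le n}|\zeta_k|/\gamma_k\le C\max\bigl\{|M_k-M_i|:i\le k\le n,\ k-i\le1+T/\gamma_n\bigr\}+Ce^{-c_0T}\max_{k\le n}|M_k| .
\]
Since $T/\gamma_n=o(n)$ and the rescaled martingale $M$ converges to a continuous process, the first term is $\oP(\sqrt n)$. Letting $T\to\infty$ proves the second claim.

For $\Xi_k=\zeta_k\zeta_k^\dagger$ and $N_k=(I+\gamma_kH)\zeta_{k-1}\Delta M_k^\dagger$,
\[
(\Xi_k-\Xi_{k-1})/\gamma_k=H\Xi_{k-1}+\Xi_{k-1}H^\dagger+\gamma_k\Delta M_k\Delta M_k^\dagger+\gamma_kH\Xi_{k-1}H^\dagger+N_k+N_k^\dagger .
\]
Sum over $k\le n$. The left-hand side becomes $\Xi_n/\gamma_n-\sum\delta_k\Xi_{k-1}$, whose expected norm is $o(t_n)$. Also $\sum\gamma_k\E|\Xi_{k-1}|=o(t_n)$ and $\E|\sum N_k|^2\le Ct_n$. By Lemmas~\ref{le:steps} and~\ref{le:approx}(iii), $\sum\gamma_k\Delta M_k\Delta M_k^\dagger=\Gamma t_n+\oP(t_n)$. The map $S\mapsto HS+SH^\dagger$ is invertible, and the third claim follows.
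\end{proof}

\section{Linearisation of the Adam algorithm}\label{sec:lin}

By Lemma~\ref{le:dom} we choose $(r_k)$ such that, almost surely on $\Omega_0$, $\vartheta_k=\theta_k$ for all large $k$. We use the notation of Section~\ref{sec:clt} with $K_k\equiv\infty$ and $\Theta_k=\vartheta_{k-1}$. Put $R(\theta)=f(\theta)-H\theta$ and
\begin{gather*}
R_k=R(\vartheta_{k-1}),\qquad\psi_k=\Psi_{\vartheta_k}(\bX(k)),\qquad S_k=\psi_k-\Psi_{\vartheta_{k-1}}(\bX(k)),\\
e_k=Z_k-g(\bX(k))+H(\vartheta_{k-1}-\theta_{k-1}).
\end{gather*}
By \eqref{eq:Poisson}, $\Delta M_k=G_{\vartheta_{k-1}}(\bX(k))-f(\vartheta_{k-1})-\psi_{k-1}$. Hence
\begin{equation}\label{eq:dec}
(\theta_k-\theta_{k-1})/\gamma_k=H\theta_{k-1}+\Delta M_k+R_k+S_k+\psi_{k-1}-\psi_k+e_k .
\end{equation}

We first bound $e_k$. Let $\bX^\circ(k)$ be the history of the true innovations $\1_{\{i>n_0\}}X(\theta_{i-1},U_i)$, and fix a coordinate. Let $\epsilon+w$ be the denominator of $g(\bX^\circ(k))$, and put $\hat w=(v_k/(1-\beta^k))^{1/2}$. Then
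\[
Z_k-g(\bX^\circ(k))=\frac{\alpha^{k-n_0}m_{n_0}-g(\bX^\circ(k))(\hat w-w)}{\epsilon+\hat w},\qquad0\le\hat w-w\le\beta^k\hat w+\rho^{k-n_0}\sqrt{v_{n_0}} .
\]
Therefore
\begin{equation}\label{eq:e}
|Z_k-g(\bX^\circ(k))|\le C\beta^k+C\rho^{k-n_0}\bigl(|m_{n_0}|+|v_{n_0}|^{1/2}\bigr).
\end{equation}
On $\Omega_0$ only finitely many true innovations differ from the $X_i$. Thus, almost surely on $\Omega_0$ and for large $k$,
\begin{equation}\label{eq:small}
e_k=O(\rho^k),\qquad|Z_k|\le C,\qquad|S_k|\le C\gamma_k\Lambda_k .
\end{equation}
The last bound uses \eqref{eq:Psi1}.

\begin{prop}\label{prop:lin}
Let $\lambda\in[0,1]$ be such that $|R(\theta)|\le C|\theta|^{1+\lambda}$ on $V$; the value $\lambda=0$ is always allowed. Then, under $\P(\,\cdot\,|\Omega_0)$:
\begin{enumerate}[label=(\roman*)]
\item $\sum_{k\le n}(|\theta_k-\zeta_k|+|R_k|+|S_k|)=O_\P\bigl(\sum_{k\le n}\gamma_k^{(1+\lambda)/2}\bigr)$;
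\item $\max_{k\le n}|\theta_k|/\gamma_k=\oP(\sqrt n)$;
\item $\max_{k\le n}\bigl|\sum_{i\le k}\theta_i+H^{-1}\bigl(\tilde M_k+\sum_{i\le k}(R_i+S_i)\bigr)\bigr|=\oP(\sqrt n)$;
\item if $\lambda=1$ and (e) holds, then $\sum_{k\le n}|\theta_k\theta_k^\dagger-\zeta_k\zeta_k^\dagger|=\oP(t_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eta_k=\theta_k-\zeta_k+\gamma_k\psi_k$. By \eqref{eq:dec},
\begin{equation}\label{eq:eta}
\eta_k=(I+\gamma_kH)\eta_{k-1}+\gamma_k(R_k+S_k+e_k)+\bigl((\gamma_k-\gamma_{k-1})I-\gamma_k\gamma_{k-1}H\bigr)\psi_{k-1}.
\end{equation}
The last term is bounded by $C\gamma_k^2\Lambda_{k-1}$. On $\Omega_0$ and for large $k$, (b) gives $|R_k|_H\le\frac{c_0}4|\theta_{k-1}|_H$. Distinguishing whether or not $|\theta_{k-1}-\zeta_{k-1}|_H\le|\zeta_{k-1}|_H$, we get
\begin{equation}\label{eq:R}
|R_k|_H\le C|\zeta_{k-1}|^{1+\lambda}+\tfrac{c_0}2|\theta_{k-1}-\zeta_{k-1}|_H .
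\end{equation}
With \eqref{eq:norm} and \eqref{eq:small} it follows that
\begin{equation}\label{eq:eta2}
|\eta_k|_H\le\bigl(1-\tfrac32c_0\gamma_k\bigr)|\eta_{k-1}|_H+C\gamma_k\bigl(|\zeta_{k-1}|^{1+\lambda}+\gamma_k(\Lambda_{k-1}+\Lambda_k)+|e_k|\bigr).
\end{equation}
Divide by $\gamma_k$, use $\gamma_{k-1}/\gamma_k=1+o(\gamma_k)$, and iterate. Since $\sum|e_k|<\infty$, there is a random variable $\xi$, finite on $\Omega_0$, such that for all $k$
\begin{equation}\label{eq:W}
\begin{gathered}
|\theta_k-\zeta_k|\le\xi\gamma_k+CW_k,\\
W_k=\gamma_k\Lambda_k+\gamma_k\sum_{i\le k}e^{-c_0(t_k-t_i)}\bigl(|\zeta_{i-1}|^{1+\lambda}+\gamma_i(\Lambda_{i-1}+\Lambda_i)\bigr).
\end{gathered}
\end{equation}
By Lemmas~\ref{le:approx} and~\ref{le:zeta} and by \eqref{eq:s1}, $\E W_k\le C\gamma_k^{(1+\lambda)/2}$. Together with \eqref{eq:small} and \eqref{eq:R}, this proves (i).

For (ii) and (iii) take $\lambda=0$. Then $W_k/\gamma_k\le C\max_{i\le k}(|\zeta_i|/\gamma_i+\Lambda_i)$, which gives (ii). For (iii), sum \eqref{eq:dec}. The left-hand side becomes
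\[
\theta_k/\gamma_k-\theta_{n_0}/\gamma_{n_0}-\sum_{i\le k}\delta_i\theta_{i-1}.
\]
By \eqref{eq:W} and \eqref{eq:s1}, $\sum_{i\le n}\delta_i|\theta_{i-1}|=O_\P(\gamma_n^{-1/2})$. With (ii), the left-hand side is therefore $\oP(\sqrt n)$ uniformly in $k\le n$. On the right-hand side, $\max_{k\le n}|\psi_k|$ and $\max_{k\le n}|M_k-\tilde M_k|$ are $\oP(\sqrt n)$ by Lemma~\ref{le:approx}. This proves (iii).

For (iv), note that $\P(|X_k-\tilde X_k|>k^2)\le Ck^{-2}$. Hence (e) gives $\gamma_k\xi_k\to0$, and then $\gamma_k\Lambda_k\to0$, almost surely. On $\Omega_0$, \eqref{eq:eta} thus reads $\eta_k=(I+\gamma_kH)\eta_{k-1}+o(\gamma_k)$. It follows that $\eta_k\to0$ and $\zeta_k\to0$. Now (iv) follows from (i) and $|\theta_k\theta_k^\dagger-\zeta_k\zeta_k^\dagger|\le(|\theta_k|+|\zeta_k|)|\theta_k-\zeta_k|$.
\end{proof}

\section{The accumulated response to a perturbation}\label{sec:resp}

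In this section (d) and (e) hold, and $(r_k)$ is any regular sequence. By (e) and Lemma~\ref{le:dom}, there is a deterministic null sequence $(\kappa_k)$ such that almost surely $k+|\tilde X_k|\le e^{\kappa_k/\gamma_k}$ for large $k$. Put
\[
K_k=\max\bigl\{k+1,\max_{i\le k}e^{\kappa_i/\gamma_i}\bigr\}.
\]
Then $\gamma_k\log K_k\to0$. Since $\P(|X(\vartheta_{k-1},U_k)-\tilde X_k|>k)\le Ck^{-2}$, we have
\begin{equation}\label{eq:noclip}
|X(\vartheta_{k-1},U_k)|\le K_k\quad\text{for all large $k$, almost surely.}
\end{equation}

We introduce an \emph{auxiliary Markov chain}. Its state space at time $k$ is
\[
\cS_k=\{(\theta,\bx)\in\R^d\times\ell:\sup_j|x_j|\le K_k\}.
\]
In step $k$ it moves from $(\theta,\bx)\in\cS_{k-1}$ to
\begin{equation}\label{eq:aux}
\bigl(\theta+\gamma_k[g(\bx^+)+H(\theta-\pi_{k-1}(\theta))],\ \bx^+\bigr),\qquad\bx^+=\bigl(P_kX(\pi_{k-1}(\theta),U_k),\bx\bigr).
\end{equation}
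For $s=(\theta,\bx)$ and $s'=(\theta',\bx')$ in $\cS_k$ put $\varrho_k(s,s')=|\theta-\theta'|+\gamma_k\varphi(\|\bx-\bx'\|)$.

Run two copies $s_k=(y_k,\bx_k)$ and $s_k'=(y'_k,\bx'_k)$ with the same noise, started at time $N$ in deterministic states $s=(\theta,\bx)$ and $s'=(\theta',\bx')$. Put
\[
a=\varrho_N(s,s'),\qquad\Delta_k=y_k-y_k',\qquad d_k=g(\tY_k,\bx)-g(\tY_k,\bx'),\qquad\tY_k=(\tilde X_k,\dots,\tilde X_{N+1}).
\]

\begin{lemma}\label{le:coupling}
Fix $T\ge2$ and let $N'=\min\{k:t_k-t_N\ge T\}$. As $N\to\infty$, uniformly in $s,s'\in\cS_N$ and $N\le k\le N'$:
\begin{enumerate}[label=(\roman*)]
\item $\|\Delta_k\|_2\le C_Ta$;
\item $\Delta_k=\Delta_N+\sum_{l=N+1}^k\gamma_l(H\Delta_{l-1}+d_l)+E_k$ with $\E|E_k|=o(a)$;
\item $\E\varrho_{N'}(s_{N'},s'_{N'})\le(Ce^{-c_0T}+o(1))\,a$, where $C$ does not depend on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bx_k=(\bY_k,\bx)$ with $\bY_k=(Y_k,\dots,Y_{N+1})$, and likewise for the second copy. Put
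\[
u_k=\pi_k(y_k)-\pi_k(y'_k),\qquad I_k=g(\bY_k,\bx)-g(\bY'_k,\bx),\qquad d'_k=g(\bY'_k,\bx)-g(\bY'_k,\bx').
\]
Then $|u_k|\le C|\Delta_k|$ and
\begin{equation}\label{eq:Delta}
\Delta_k-\Delta_{k-1}=\gamma_k\bigl(H\Delta_{k-1}+d'_k+I_k-Hu_{k-1}\bigr).
\end{equation}

\emph{1. Crude bounds.} By \eqref{eq:g2}, both $|d_k|$ and $|d_k'|$ are at most $C\min(1,\rho^{k-N}\|\bx-\bx'\|)$. Hence $\sum_k\gamma_k(|d_k|+|d_k'|)\le Ca$. Also $\|Y_l-Y'_l\|_2\le C\|\Delta_{l-1}\|_2$, so that $\|I_k\|_2\le C\sum_{l=N+1}^k\rho^{k-l}\|\Delta_{l-1}\|_2$. As $(\gamma_k)$ is monotone, \eqref{eq:Delta} gives
\[
\|\Delta_k\|_2\le Ca+C\sum_{l=N+1}^k\gamma_l\|\Delta_{l-1}\|_2 .
\]
Gronwall's lemma yields (i), and then also
\begin{equation}\label{eq:TV}
\sum_{k=N+1}^{N'}\|\Delta_k-\Delta_{k-1}\|_2\le C_Ta .
\end{equation}
Let $J=\lceil2\log K_N/|\log\rho|\rceil$. Then $\gamma_NJ\to0$ and $\rho^J\le K_N^{-2}$. Since $\|\bx\|,\|\bx'\|\le CK_N$,
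\begin{equation}\label{eq:J}
\rho^J\|\bx\|=o(1),\qquad\varphi(\rho^J\|\bx-\bx'\|)=o(1)\,\varphi(\|\bx-\bx'\|).
\end{equation}
As in \eqref{eq:clip},
\begin{equation}\label{eq:close}
\E\min(1,\|\bY_k-\tY_k\|)\le Cr_N+\E\varphi\bigl(|\tilde X_0|\1_{\{|\tilde X_0|>K_N\}}\bigr)=o(1),
\end{equation}
and the same holds for $\bY'_k$.

\emph{2. The effect of the initial histories.} By \eqref{eq:g3} and \eqref{eq:close}, $\E|d'_l-d_l|\le o(1)\min(1,\rho^{l-N}\|\bx-\bx'\|)$. Thus $\sum_l\gamma_l\E|d_l'-d_l|=o(a)$. To prove (ii) it remains to show that
\begin{equation}\label{eq:goal}
\E\Bigl|\sum_{l=N+1}^k\gamma_l(I_l-Hu_{l-1})\Bigr|=o(a).
\end{equation}

\emph{3. Linearising $I_m$.} We have $I_m=\sum_{l=N+1}^mF_{m,l}(Y_l-Y'_l)$, where $F_{m,l}$ is the average of $\partial_{m-l}g$ over the segment from $(\bY'_m,\bx)$ to $(\bY_m,\bx)$. By \eqref{eq:g1}, $|F_{m,l}-\partial_{m-l}g(\tX(m))|\le C\rho^{m-l}\chi_m$ with
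\[
\chi_m=\min\bigl(1,\|\bY_m-\tY_m\|+\|\bY'_m-\tY_m\|+\rho^{m-N}(\|\bx\|+\|\tX(N)\|)\bigr).
\]
By \eqref{eq:J} and \eqref{eq:close}, $\|\chi_m\|_2=o(1)$ for $m\ge N+J$. As $\gamma_NJ\to0$, we get $\sum_{m=N+1}^{N'}\gamma_m\|\chi_m\|_2=o(1)$.

Next, both copies evaluate $X$ within distance $2r_N$ of the origin. The conditional probability that $P_l$ changes one of the two values is $o(1)$. Hence (d) and the Cauchy--Schwarz inequality give
\[
\E|Y_l-Y'_l-A(U_l)u_{l-1}|\le o(1)\,\E|u_{l-1}|=o(a).
\]
Consequently, up to an error $o(a)$ in $L^1$,
\[
\sum_{m=N+1}^k\gamma_mI_m=\sum_{l=N+1}^k\sum_{j=0}^{k-l}\gamma_{l+j}\,\partial_jg(\tX(l+j))A(U_l)u_{l-1}.
\]
Since $\sum_{l=N+1}^k(\gamma_l-\gamma_{l+j}\1_{\{l+j\le k\}})\le j\gamma_N$, the right-hand side differs in $L^1$ by at most $C_T\gamma_Na$ from
\[
\sum_{l=N+1}^k\gamma_lB_lu_{l-1},\qquad B_l=\sum_{j\ge0}\partial_jg(\tX(l+j))A(U_l).
\]
The sequence $(B_l)$ is stationary, ergodic and square integrable. Its mean is $H$ by Lemma~\ref{le:der}.

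\emph{4. Averaging.} We claim that $w_l=\gamma_lu_{l-1}$ varies slowly. Write $u_l=Q_l\Delta_l$ with
\[
Q_l=\int_0^1Dp(y_l^\sigma/r_l)\,d\sigma,\qquad y_l^\sigma=\sigma y_l+(1-\sigma)y_l' .
\]
By \eqref{eq:aux}, $|y_l^\sigma-(I+\gamma_lH)y_{l-1}^\sigma|\le C\gamma_l$. If one of $y_l^\sigma/r_l$ and $y_{l-1}^\sigma/r_{l-1}$ lies in the support of $Dp$, their distance is therefore at most $C\gamma_l/r_l+C|r_{l-1}/r_l-1|$. This tends to zero because $(r_l)$ is regular. Hence $|Q_l-Q_{l-1}|=o(1)$ with a deterministic bound. Together with (i) and \eqref{eq:TV}, and with $l$ ranging over $(N,N']$, we obtain
\[
\sum_l\|w_l\|_2\le C_Ta,\qquad\max_l\|w_l\|_2+\sum_l\|w_{l+1}-w_l\|_2=o(a).
\]
Split $(N,k]$ into blocks of a fixed length $L$ and one incomplete block. In each complete block replace $w_l$ by its first value. With $\varepsilon_L=\|L^{-1}\sum_{l=1}^L(B_l-H)\|_2$, the Cauchy--Schwarz inequality gives
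\[
\E\Bigl|\sum_{l=N+1}^k(B_l-H)w_l\Bigr|\le\varepsilon_L\sum_l\|w_l\|_2+CL\Bigl(\max_l\|w_l\|_2+\sum_l\|w_{l+1}-w_l\|_2\Bigr)\le(C_T\varepsilon_L+o(1))\,a .
\]
By the mean ergodic theorem $\varepsilon_L\to0$. This proves \eqref{eq:goal} and (ii).

\emph{5. Contraction.} The process $\bar\Delta_k=\Delta_k-E_k$ satisfies
\[
\bar\Delta_k=(I+\gamma_kH)\bar\Delta_{k-1}+\gamma_k(d_k+HE_{k-1}).
\]
For large $N$ we have $t_{N+J}-t_N\le1$. So the initial value and the inputs $\gamma_kd_k$ with $k\le N+J$ contribute at most $Ce^{-c_0T}a$ to $|\bar\Delta_{N'}|$. The other inputs contribute $o(a)$ in $L^1$, by \eqref{eq:J} and (ii). Finally,
\[
\gamma_{N'}\E\varphi(\|\bx_{N'}-\bx'_{N'}\|)\le\gamma_N\varphi(\rho^J\|\bx-\bx'\|)+C\gamma_N\E\|\bY_{N'}-\bY'_{N'}\|=o(a).
\]
This proves (iii).
\end{proof}

Write $s_k^{N,s}=(y_k^{N,s},\bx_k^{N,s})$ for the auxiliary chain started in $s$ at time $N$.

\begin{prop}\label{prop:q}
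There is $N_0$ such that for $N\ge N_0$ and $s\in\cS_N$ the series
\[
q_N(s)=\sum_{k>N}\E\bigl[y_k^{N,s}-y_k^{N,0}\bigr]
\]
converges absolutely, and $|q_N(s)-q_N(s')|\le C\varrho_N(s,s')/\gamma_N$. As $N\to\infty$, uniformly in $s,s'\in\cS_N$,
\begin{equation}\label{eq:q}
q_N(s)-q_N(s')=-H^{-1}\Bigl(\frac{\theta-\theta'}{\gamma_N}+\Psi_0(\bx)-\Psi_0(\bx')\Bigr)+o\Bigl(\frac{\varrho_N(s,s')}{\gamma_N}\Bigr).
\end{equation}
With $\Phi_k(\theta,\bx)=\theta+q_k(\theta,\bx)$ and $\mu_k=\E[\Phi_k(s_k^{k-1,0})]$, one has
\begin{equation}\label{eq:Poisson2}
\E[\Phi_k(s_k^{k-1,s})]=q_{k-1}(s)+\mu_k\qquad(k>N_0,\ s\in\cS_{k-1}).
\end{equation}
\end{prop}

\begin{proof}
Choose $T_0$, and then $N_0$, such that the factor in Lemma~\ref{le:coupling}(iii) with $T=T_0$ is at most $1/2$ for all $N\ge N_0$. We iterate this bound with the Markov property and use Lemma~\ref{le:coupling}(i) in between. This gives $c_1>0$ with
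\[
\E|\Delta_k|\le Ce^{-c_1(t_k-t_N)}a\qquad(k\ge N\ge N_0).
\]
By \eqref{eq:s2}, the series converges and the Lipschitz bound holds. Moreover, $q_N(s)-q_N(s')=\sum_{k>N}\E\Delta_k$, and for every $T\ge 2$
\begin{equation}\label{eq:tail}
\E|\Delta_{N'}|+\gamma_N\sum_{k\ge N'}\E|\Delta_k|\le Ce^{-c_1T/2}a .
\end{equation}

Take expectations in Lemma~\ref{le:coupling}(ii) with $k=N'$. On $(N,N']$ we have $\gamma_l=(1+o(1))\gamma_N$ uniformly. By definition, $\sum_{l>N}\E d_l=\Psi_0(\bx)-\Psi_0(\bx')$, and by \eqref{eq:J} the terms with $l>N'$ contribute $o(a/\gamma_N)$. With \eqref{eq:tail} we obtain
\[
\bigl|\gamma_NH(q_N(s)-q_N(s'))+\theta-\theta'+\gamma_N(\Psi_0(\bx)-\Psi_0(\bx'))\bigr|\le\bigl(Ce^{-c_1T/2}+o(1)\bigr)a .
\]
Letting $T\to\infty$ gives \eqref{eq:q}.

By the Markov property, for $m>k$ and $s\in\cS_{k-1}$,
\[
\E[y_m^{k-1,s}]-\E[y_m^{k,0}]=\E\Bigl[\E[y_m^{k,s'}-y_m^{k,0}]\big|_{s'=s_k^{k-1,s}}\Bigr].
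\]
Sum over $m>k$ and subtract the same identity for $s=0$. This gives \eqref{eq:Poisson2}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

All stochastic order symbols refer to $\P(\,\cdot\,|\Omega_0)$. By Proposition~\ref{prop:fclt}, a deterministic sequence $(\mu_k)$ is a centring as soon as
\begin{equation}\label{eq:final}
\max_{k\le n}\Bigl|\sum_{i\le k}(\theta_i-\mu_i)+H^{-1}\tilde M_k\Bigr|=\oP(\sqrt n).
\end{equation}

\emph{1. Proof of (I).} Parts (i) and (iii) of Proposition~\ref{prop:lin} give \eqref{eq:final} with $\mu\equiv0$.

\smallskip
\emph{2. A martingale decomposition for (II).} Keep $(r_k)$ from Section~\ref{sec:lin}, and take $(K_k)$, $q_k$, $\Phi_k$ and $\mu_k$ from Section~\ref{sec:resp}, with $\mu_k=0$ for $k\le N_0$. Let $\hat X_k$, $\hat\bX(k)$, $\Delta\hat M_k$ and $\hat M_k$ be the objects of Section~\ref{sec:clt} for these $K_k$ and for $\Theta_k=0$.

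Put $s_k=(\theta_k,\hat\bX(k))\in\cS_k$. Let $\hat s_k=(\hat\theta_k,\hat\bX(k))$ be the result of applying the step \eqref{eq:aux} to $s_{k-1}$. Then
\[
(\theta_k-\hat\theta_k)/\gamma_k=e_k+g(\bX(k))-g(\hat\bX(k)),
\]
which is $O(\rho^k)$ on $\Omega_0$ by \eqref{eq:small} and \eqref{eq:noclip}. For $k>\max(n_0,N_0)$ define the martingale differences
\[
\Delta\bar M_k=\Phi_k(\hat s_k)-\E[\Phi_k(\hat s_k)|\cF_{k-1}],
\]
where the conditional expectation is the integral over $U_k$. By \eqref{eq:Poisson2},
\begin{equation}\label{eq:dec2}
\theta_k=\mu_k+\Delta\bar M_k+q_{k-1}(s_{k-1})-q_k(s_k)+\bigl(\Phi_k(s_k)-\Phi_k(\hat s_k)\bigr).
\end{equation}
The last term is at most $C|\theta_k-\hat\theta_k|/\gamma_k$ and thus summable on $\Omega_0$. Since $q_k(0)=0$, we have $|q_k(s_k)|\le C(|\theta_k|/\gamma_k+\Lambda_k)$. By Proposition~\ref{prop:lin}(ii) and Lemma~\ref{le:approx}(ii), the maximum of these terms up to time $n$ is $\oP(\sqrt n)$.

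\smallskip
\emph{3. Identification of the martingale.} Replace $U_k$ by an independent copy, and mark the resulting objects by a prime. Then
\[
\hat\theta_k-\hat\theta_k'=\gamma_k\bigl(g(\hat\bX(k))-g(\hat\bX'(k))\bigr),\qquad\varrho_k(\hat s_k,\hat s_k')\le C\gamma_k\varphi(|\hat X_k-\hat X_k'|).
\]
Hence \eqref{eq:q} gives, with a deterministic $o(1)$,
\[
\bigl|\Phi_k(\hat s_k)-\Phi_k(\hat s'_k)+H^{-1}\bigl(G_0(\hat\bX(k))-G_0(\hat\bX'(k))\bigr)\bigr|\le o(1)\,\varphi(|\hat X_k-\hat X'_k|).
\]
Integrating over the copy and using Lemma~\ref{le:approx}(i) yields $\E|\Delta\bar M_k+H^{-1}\Delta\hat M_k|^2\to0$. By Lemma~\ref{le:approx}(iii), also $\E|\Delta\bar M_k+H^{-1}D_k|^2\to0$. Now sum \eqref{eq:dec2} and apply Doob's inequality to obtain \eqref{eq:final}.

The sequence $(\mu_k)$ depends on the initialisation only through $(r_k)$. Fix it for one initialisation with $\P(\Omega_0)>0$, and consider any other such initialisation. The maximum of the two regular sequences serves for both. It produces a sequence $(\mu_k')$ that satisfies \eqref{eq:final} for both. Comparing the two expansions for the first initialisation gives $\max_{k\le n}|\sum_{i\le k}(\mu_i-\mu_i')|=o(\sqrt n)$. Hence $(\mu_k)$ satisfies \eqref{eq:final} for the second initialisation too. This proves (II).

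\smallskip
\emph{4. The terms $R_k$ in (III).} Proposition~\ref{prop:lin}(iv) and Lemma~\ref{le:zeta} give $\sum_{k\le n}\theta_k\theta_k^\dagger=\Sigma t_n+\oP(t_n)$. On $\Omega_0$ we have $R_k=\cQ(\theta_{k-1}\theta_{k-1}^\dagger)+o(|\theta_{k-1}|^2)$. Therefore $\sum_{k\le n}R_k=\cQ(\Sigma)t_n+\oP(t_n)$.

\smallskip
\emph{5. The terms $S_k$ in (III).} On $\Omega_0$ and for large $k$,
\[
S_k=\sum_{l\ge1}\bigl(T_l(\theta_k,\bX(k))-T_l(\theta_{k-1},\bX(k))\bigr),\qquad\theta_k-\theta_{k-1}=\gamma_k(g(\bX(k))+e_k).
\]
By Lemma~\ref{le:der}, for fixed $l$ the $l$-th summand equals $\gamma_k(T_l'(\bX(k))g(\bX(k))+o(1))$. By Lemma~\ref{le:approx}(ii), replacing $\bX(k)$ by $\tX(k)$ in the product causes an error $o(\gamma_k)$ in $L^1$. By Lemma~\ref{le:steps}, the sum over $k\le n$ of the $l$-th summands is thus $\fc_lt_n+\oP(t_n)$, where
\[
\fc_l=\E[T_l'(\tX(0))g(\tX(0))].
\]
Since $\E g(\tX(0))=f(0)=0$, this is the $l$-th term of the series $\fc$. That series converges absolutely because $|T_l'|\le C\tau_l$.

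By \eqref{eq:T}, the summands with $l>L$ contribute at most $C\gamma_k\sum_{l>L}\tau_l(\bX(k))$ to $|S_k|$. By Lemma~\ref{le:approx}(ii),
\[
\limsup_{k\to\infty}\E\sum_{l>L}\tau_l(\bX(k))\le C\rho^L+2\,\E\varphi(\rho^L\|\tX(0)\|),
\]
which tends to zero as $L\to\infty$. Hence $\sum_{k\le n}S_k=\fc\,t_n+\oP(t_n)$.

With step 4 and Proposition~\ref{prop:lin}(iii), this proves \eqref{eq:bias}. If $t_n=o(\sqrt n)$, then \eqref{eq:DJ} follows. Otherwise $t_n/\sqrt n$ has a limit in $(0,\infty]$ along a subsequence. If $\fb\neq0$, then along it $\sqrt n\,\bar\theta_n$ either has a limit with non-zero mean or is not tight. \qed

\section{Proof of the sharpness result}\label{sec:ex}

We first check that the event of convergence has positive probability in the examples.

\begin{lemma}\label{le:pos}
Assume (a)--(c), that $X$ is bounded on $V\times\mathcal U$, and that $\gamma_n\log n\to0$. If $m_{n_0}=v_{n_0}=0$, $n_0$ is large enough and $|\theta_{n_0}|$ is bounded by a small enough constant, then $\P(\Omega_0)\ge3/4$.
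\end{lemma}

\begin{proof}
Choose $r>0$ such that $\{|\theta|\le r\}\subset V$ and $|R(\theta)|_H\le\frac{c_0}4|\theta|_H$ on this ball. Form the decomposition \eqref{eq:dec} with $\vartheta_k=\theta_k\1_{\{|\theta_k|\le r\}}$. The variables $\Lambda_k$, $\Delta M_k$ and $Z_k$ are uniformly bounded.

Let $n_0$ be large. Up to and including the first time at which $|\theta_k|>r/2$, we have $\vartheta_k=\theta_k$, and $|e_k|\le C\beta^k$ by \eqref{eq:e}. So \eqref{eq:eta2} holds with $\lambda=0$ up to that time, and it gives
\[
|\theta_k|\le C\bigl(|\theta_{n_0}|+\gamma_{n_0}+\beta^{n_0}+\sup_i|\zeta_i|\bigr).
\]
The tail bound of Lemma~\ref{le:zeta} uses only the boundedness of $\Delta M_k$, and it is summable in $k$ for every $u>0$. Hence $\zeta_k\to0$ almost surely, and $\sup_i|\zeta_i|$ is as small as we wish with probability at least $3/4$ if $n_0$ is large. On that event $|\theta_k|$ never exceeds $r/2$, and \eqref{eq:eta2} gives $\theta_k\to0$.
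\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In both examples each coordinate of $\tilde X_k$ equals $U_k$. Put $\tilde m_k=(1-\alpha)\sum_j\alpha^jU_{k-j}$, so that $|\tilde m_k|\le1$. In each coordinate,
\begin{equation}\label{eq:exg}
g(\tX(k))=\frac{\tilde m_k}{1+\epsilon},\qquad\partial_jg(\tX(k))=\frac{(1-\alpha)\alpha^j}{1+\epsilon}-\frac{(1-\beta)\beta^j\tilde m_kU_{k-j}}{(1+\epsilon)^2},\qquad D_k=\frac{U_k}{1+\epsilon}.
\end{equation}
The scalar function $F(\sigma,z)=\E[g((\sigma U_{-j}+z)_j)]$ is smooth near $(1,0)$ and odd in $z$. Differentiation gives
\begin{equation}\label{eq:F}
F(\sigma,z)=h(\sigma)z+O(|z|^3),\qquad h(\sigma)=\frac1{\sigma+\epsilon}-\frac{\kappa\sigma}{(\sigma+\epsilon)^2}.
\end{equation}
Here $h(1)=(1+\epsilon-\kappa)/(1+\epsilon)^2>0$. Put $\sigma_*^2=1/(2(1+\epsilon-\kappa))$.

\smallskip
\emph{1. Proof of (i).} We have $A(U)=-(1+aU)$ and $f(\theta)=F(1-a\theta,-\theta)$. By \eqref{eq:F} and \eqref{eq:exg},
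\[
H=-h(1),\qquad\Sigma=\sigma_*^2,\qquad\cQ(\Sigma)=ah'(1)\sigma_*^2=-\frac a{(1+\epsilon)^3}\,\frac{1+\epsilon-\kappa+\epsilon\kappa}{2(1+\epsilon-\kappa)}.
\]
Conditions (a)--(e) hold, and $\P(\Omega_0)>0$ by Lemma~\ref{le:pos}. In the series $\fc$, the constant part of $A$ contributes nothing, by the symmetry $U\mapsto-U$. Using \eqref{eq:exg} and $\E[\tilde m_l\tilde m_0]=\alpha^l(1-\alpha)/(1+\alpha)$, we get
\[
\fc=\frac a{(1+\epsilon)^3}\,\frac{1-\alpha}{1+\alpha}\sum_{l\ge1}\alpha^l(1-\beta^l)=\frac a{(1+\epsilon)^3}\,\frac\alpha{1+\alpha}\,\frac{1-\beta}{1-\alpha\beta}.
\]
Now $\fb=(\cQ(\Sigma)+\fc)/h(1)$ is the stated expression. It is negative because $\alpha/(1+\alpha)<1/2$ and $1-\beta\le1-\alpha\beta$.

\smallskip
\emph{2. The innovation for (ii).} Write $x=(\theta^{(1)}+\theta^{(2)})/2$ and $y=(\theta^{(1)}-\theta^{(2)})/2$. For $L\ge1$, to be chosen later, put
\[
\omega(\theta)=\operatorname{sgn}(y)\min(L|y|,x^2),\qquad X(\theta,U)=\bigl(U-\theta^{(1)}+\omega(\theta),\ U-\theta^{(2)}-\omega(\theta)\bigr).
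\]
The function $\omega$ is locally Lipschitz continuous and $|\omega|\le x^2$. So $X$ has the required regularity, and \eqref{eq:F} gives $f(\theta)=-h(1)\theta+O(|\theta|^2)$. All entries of $\Sigma$ equal $\sigma_*^2$.

Start with $m_{n_0}=v_{n_0}=0$, $x_{n_0}=0$ and $y_{n_0}=\pm y^\circ$, where $y^\circ>0$ and the sign is uniform. Exchanging the two coordinates shows that $(x_k)$, $(|y_k|)$ and $\Omega_0$ do not depend on the sign. Given $L$, we take $y^\circ$ small and $n_0$ large, so that $\P(\Omega_0)\ge3/4$ by Lemma~\ref{le:pos}.

\smallskip
\emph{3. The dynamics of $y$.} Put $z_k=\min(L,x_{k-1}^2/|y_{k-1}|)$. The two coordinates of the $k$-th innovation differ by $2y_{k-1}(z_k-1)$. Both coordinates of $Z_k$ are the same function of their respective histories. It is the function in the proof of Lemma~\ref{le:g}, with $s$ replaced by $s(1-\beta^k)^{-1/2}$. Hence
\[
y_k=y_{k-1}+\gamma_k\sum_{j=0}^{k-n_0-1}F_{k,j}\,y_{k-j-1}(z_{k-j}-1),\qquad|F_{k,j}|\le C\rho^j .
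\]
On $\Omega_0$, the difference between $F_{k,j}$ and the scalar $\partial_jg(\tX(k))$ in \eqref{eq:exg} tends to zero for each $j$.

If $y_i/y_{i-1}\ge\sqrt\rho$ for all $n_0<i<k$, then $0<y_{k-j-1}/y_{k-1}\le\rho^{-j/2}$, and so $|y_k/y_{k-1}-1|\le CL\gamma_k$. For large $n_0$ this bound therefore holds for all $k$, by induction. In particular, $y_k$ never changes sign. Taking logarithms, summing and reordering, we get on $\Omega_0$
\[
\log(y_n/y_{n_0})=\sum_{k\le n}\gamma_kB_k(z_k-1)+o(t_n),\qquad B_k=\sum_{j\ge0}\partial_jg(\tX(k+j)).
\]
By \eqref{eq:exg}, $\epsilon\le(1+\epsilon)^2B_k\le\epsilon+2$. The left-hand side is bounded above, and therefore
\begin{equation}\label{eq:z}
\sum_{k\le n}\gamma_kz_k\le(1+2/\epsilon+o(1))\,t_n\quad\text{on }\Omega_0 .
\end{equation}

\emph{4. A lower bound for $\sum|y_k|$.} Let $\delta=\sigma_*^2/(3+2/\epsilon)$, and let $\bar\zeta_k$ be the mean of the two coordinates of $\zeta_k$. Distinguishing whether or not $|y_{k-1}|\le\delta\gamma_k$, we find
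\begin{align*}
\delta\gamma_kz_k&\ge\min(L\delta\gamma_k,x_{k-1}^2)-L|y_{k-1}|\\
&\ge\bar\zeta_{k-1}^2-\frac{\bar\zeta_{k-1}^4}{L\delta\gamma_k}-|x_{k-1}^2-\bar\zeta_{k-1}^2|-L|y_{k-1}| .
\end{align*}
By Lemma~\ref{le:zeta} and Proposition~\ref{prop:lin}(iv), $\sum\bar\zeta_{k-1}^2=\sigma_*^2t_n+\oP(t_n)$ and $\sum|x_{k-1}^2-\bar\zeta_{k-1}^2|=\oP(t_n)$ on $\Omega_0$.

On the unit ball, $X$ is bounded independently of $L$. The constant in \eqref{eq:Psi2} depends only on $d$ and the damping factors. Thus $\Delta M_k$ is bounded, and by Lemma~\ref{le:zeta} $\E\bar\zeta_{k-1}^4\le C\gamma_k^2$, with constants independent of $L$ and $n_0$. By Markov's inequality we can fix $L$ such that, for every $n$, with probability at least $3/4$,
\[
\sum_{k\le n}\frac{\bar\zeta_{k-1}^4}{L\delta\gamma_k}\le\delta t_n .
\]
Combining these estimates with \eqref{eq:z} gives
\[
\liminf_{n\to\infty}\P\Bigl(\Omega_0\cap\Bigl\{\sum_{k\le n}|y_k|\ge\frac{\delta t_n}{2L}\Bigr\}\Bigr)\ge\frac12 .
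\]
All $y_k$ have the same sign, which is uniform and independent of this event. Hence, for any deterministic real numbers $b_n'$,
\[
\liminf_{n\to\infty}\P\Bigl(\Omega_0\cap\Bigl\{\Bigl|\sum_{k\le n}y_k-b_n'\Bigr|\ge\frac{\delta t_n}{2L}\Bigr\}\Bigr)\ge\frac14 .
\]
Since $t_n/\sqrt n\to\infty$ for $\nu<1/2$, this proves (ii).
\end{proof}

\end{document}
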